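# Small points and approximation for the relative height on semi-abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A canonical height on a semi-abelian variety is the sum of a Néron–Tate height and a relative height. We study the small points of the relative height alone. We determine exactly which subvarieties have algebraic points approximating every point of the group for this height. In the other direction, we prove a Bogomolov theorem with no condition on the Néron–Tate height, for groups which are independent of their complex conjugate.

**Contents.** 1. Introduction. 2. Notation and conventions. 3. The unitary foliation, the boundary. 4. Sections with poles of high order. 5. Density. 6. The Bogomolov property. 7. Curves.

## 1. Introduction

The subject of this article is the Bogomolov problem for the relative height. Let $G$ be an extension of an abelian variety $A$ by $\mathbf G_m^t$, over $\overline{\mathbf Q}$. Its canonical heights are sums of a Néron–Tate height on $A$ and of a *relative height* $h$. The latter was studied by Bertrand [4], and constructed in Arakelov theory by Chambert-Loir [8].

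For the sum, the Bogomolov conjecture is a theorem of David and Philippon [10]. Equidistribution is due to Chambert-Loir [9] in the almost split case and to Kühne [16] in general. Uniform versions and other metrics are treated in [3, 13, 14, 22]. These results concern heights which also control the abelian part. The condition $h(x)<\varepsilon$ is much weaker. It only confines the image of $x$ to a slab in $A(\overline{\mathbf Q})$, on which the Néron–Tate height is unbounded.

In Section 3 we attach to a subvariety $X\subset G$ a subgroup $B_X$. On the image $X^\flat$ of $X$ in $G/B_X$, the relative height comes from a big line bundle. Section 4 bounds the poles of small sections when $X^\flat$ is a point. We deduce in Section 5 that $h$ has essential minimum zero on $X$ if and only if it does on $X^\flat$ (Theorem 5.3). This leads to the following approximation theorem, in which all places are constrained at once (Theorem 5.4):

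*Let $X$ be a subvariety of a semi-abelian variety $G$. The following conditions are equivalent.*

* *For every $g\in G(\overline{\mathbf Q})$ and $\varepsilon>0$, there is $x\in X(\overline{\mathbf Q})$ with $h(x-g)<\varepsilon$.*
* *In every quotient $G'$ of $G$, the dimension of the image of $X$ is at least the toric rank of $G'$, and is strictly larger unless $G'$ is almost split.*

Section 6 goes in the opposite direction. We call $G$ *non-real* if its extension class is independent of its complex conjugate (Definition 6.1). This holds, for instance, when $A$ and its complex conjugate have no common isogeny factor. We prove (Theorem 6.4):

*Suppose that $G$ is non-real, and that $\dim X$ is smaller than the toric rank of the subgroup generated by $X-X$. Then, for some $\varepsilon>0$, the points of $X$ of relative height less than $\varepsilon$ are not Zariski dense.*

Suppose for example that $A$ is simple, that the $t$ extension classes are linearly independent, and that $X$ is not contained in a fibre of $G\to A$. Then $X(\overline{\mathbf Q})$ is dense for $h$ exactly when $\dim X>t$. If $G$ is non-real, $X$ has the Bogomolov property for $h$ whenever $\dim X<t$.

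Section 7 shows the limits of these statements. When $\dim X=t=1$, both behaviours occur in the same group, according to the signs of certain Néron–Tate pairings. An explicit curve shows that non-reality cannot be dropped. We give no general criterion for the vanishing of the essential minimum in these two remaining situations, and our lower bounds are not effective.

The closest earlier existence theorems that we know are of Fekete–Szegő type, on affine curves (Rumely [20], Qu–Yang [19]). Here the essential case is that of varieties whose boundary supports no big divisor. The argument plays the quadratic Néron–Tate height against the linear toric one. The same contrast makes the height of a non-split $G$ negative [9], and is used in [16].

## 2. Notation and conventions

Varieties are irreducible and defined over $\overline{\mathbf Q}$, and subvarieties are closed. Subgroups are algebraic and connected, and quotients are taken by such subgroups. Images are replaced by their closures. The toric rank of $G$ is $t(G)$. We write $G_X$ for the subgroup generated by $X-X$, and $t(X)=t(G_X)$.

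The letter $K$ denotes a number field over which the data are defined. For a place $v$ of $K$, put $n_v=[K_v:\mathbf Q_v]/[K:\mathbf Q]$. Given Galois invariant functions $u_v$ on $\overline K_v$-points, and a point $x$ defined over $K'$, we write
$$\int u(x)=\sum_v\frac{n_v}{[K':K]}\sum_{\sigma:K'\to\overline K_v}u_v(\sigma x).$$

Let $\pi:G\to A$ be an extension by $T=\mathbf G_m^t$. It is the fibre product of $t$ rigidified line bundles $L_1,\dots,L_t$ with their zero sections removed. Let $q_a\in A^\vee(\overline{\mathbf Q})$ be the class of $L_a$. For $\chi\in\mathbf R^t$, put $L_\chi=\sum\chi_aL_a$ and $q_\chi=\sum\chi_aq_a$. The canonical metrics of the $L_a$ give homomorphisms
$$\lambda_v:G(\overline K_v)\to\mathbf R^t,\qquad \lambda_v(x)=(-\log\|x_a\|_v)_a .$$
We set
$$h(x)=\int\|\lambda(x)\|_1,\qquad \delta(x)=\int\lambda(x).$$
Thus $h$ is a seminorm. For $t=1$, it is the sum of the two relative heights of [8]. The coordinate $\delta_a(x)$ is the Néron–Tate height of $\pi(x)$ with respect to $L_a$. Hence $\delta=0$ if and only if all the $q_a$ are torsion, in which case $G$ is called *almost split*. The essential minimum of $h$ on $X$ is
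$$\mu(X)=\sup_U\ \inf_{x\in U(\overline{\mathbf Q})}h(x),$$
where $U$ runs over the dense open subsets of $X$.

A homomorphism $\varphi:G\to G'$ induces a linear map $\varphi_*$ on cocharacters, and
$$\lambda'_v\circ\varphi=\varphi_*\circ\lambda_v. \tag{2.1}$$
Indeed, the difference is a homomorphism trivial on $T$. It is bounded because $A$ is proper, so it is zero. It follows that $h\circ\varphi=O(h)$, and that $h=O(h\circ\varphi)$ if $\varphi_*$ is injective.

**Lemma 2.1.** *Suppose that the $q_a$ are linearly independent. Let $u$ be a finitely supported family of vectors of $\mathbf R^t$, indexed by the places of a number field. Then $\int\|\lambda(x)-u\|_1$ takes arbitrarily small values on $G(\overline{\mathbf Q})$.*

*Proof.* The image of $\delta$ is a $\mathbf Q$-vector space. It spans $\mathbf R^t$ by the non-degeneracy of the Néron–Tate pairing, so it is dense. We may therefore assume $\int u=0$. By the $S$-unit theorem, $u$ is then a real combination of vectors $\lambda(z)$ with $z\in T(\overline{\mathbf Q})$. Rational combinations are obtained by extracting roots. ∎

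Let $\overline G$ be the fibre product of the $\mathbf P^1$-bundles compactifying the $L_a$. The zero and infinity sections of the $a$-th factor define adelic line bundles $M_{a,0}$ and $M_{a,\infty}$, with Green functions $\max(\lambda_a,0)$ and $\max(-\lambda_a,0)$. Their difference is $L_a$. The sum $M$ of these $2t$ bundles has height function $h$ on $G$. Let $H$ be an ample symmetric bundle on $A$, with its canonical metric and its height $\hat h$. We omit pullbacks from the notation.

The bundle $M+H$ is ample on $\overline G$. The metrics of $M_{a,0}$, $M_{a,\infty}$, $H$ and $\pm L_a$ are semipositive at every place (see [9] and [16, §3]). In particular, every mixed curvature measure with a factor $L_a$ is zero.

We use the intersection theory of [24], and the following three results.

**(A)** (Ax [1]; see also [15].) *Let $Z$ be a germ of complex submanifold of a complex semi-abelian variety. Let $W$ be its Zariski closure, and $C$ the subgroup generated by $W-W$. If a family of invariant $1$-forms vanishes on $Z$ and has rank $r$ on $\operatorname{Lie}C$, then $\dim W\ge\dim Z+r$.*

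**(B)** (Ballaÿ [2, Theorem 1.2].) *Let $N$ be a big line bundle on a normal projective variety, with a semipositive adelic metric. If its essential minimum exceeds $c$, then some $nN$, $n\ge1$, has a non-zero section $f$ with $\sum_vn_v\log\|f\|_{v,\sup}\le-nc$.*

**(C)** (Moret-Bailly [18].) *Let $Y$ be a smooth variety over $K$. For finitely many places $v$, let $\Omega_v\subset Y(\overline K_v)$ be non-empty, open and Galois stable. Then some algebraic point of $Y$ has all its $v$-adic conjugates in $\Omega_v$, for each of these $v$.*

## 3. The unitary foliation, the boundary

Fix an embedding $\overline{\mathbf Q}\subset\mathbf C$, and write $\lambda$ for the corresponding map $G(\mathbf C)\to\mathbf R^t$. There are unique invariant holomorphic forms $\omega=(\omega_1,\dots,\omega_t)$ with $d\lambda=\operatorname{Re}\omega$. By (2.1), the rank of $\omega$ on the Lie algebra of a subgroup $B$ is $t(B)$.

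Let $X\subset G$ have dimension $k$. Let $X^\circ$ be a smooth dense open subset on which $\omega$ has constant rank $r$. The spaces $\mathcal F_x=T_xX\cap\ker\omega$ form a foliation of dimension $k-r$. We view them inside $\operatorname{Lie}G$.

**Definition 3.1.** We denote by $B_X$ the smallest subgroup of $G$ whose Lie algebra contains all the $\mathcal F_x$, and by $X^\flat$ the image of $X$ in $G/B_X$.

The group $B_X$ is contained in $G_X$, and does not change when $X$ is translated. The use of Ax's theorem to obtain bigness, as in the next proposition, is familiar from the work of Habegger and Kühne on bounded height (see [17]).

**Proposition 3.2.** *Put $B=B_X$.*

*(a) One has $\dim X^\flat=r-t(B)$ and $B_{X^\flat}=0$.*

*(b) Over a dense open subset of $X^\flat$, every component $F$ of a fibre of $X\to X^\flat$ satisfies $B_F=B$.*

*(c) If $B=G$, then $r=t$ and the $q_a$ are linearly independent.*

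*(d) If $B=0$, then $\hat h=O(1+h)$ on a dense open subset of $X$.*

*Proof.* (a) Shrink $X^\circ$ so that it is smooth over $X^\flat$. There are only countably many subgroups, so the leaf through a very general point generates $B$. By (A), its Zariski closure has dimension at least $k-r+t(B)$. This closure lies in a fibre, whence $\dim X^\flat\le r-t(B)$.

By (2.1), the forms $\omega$ of $G/B$ have rank at least $r-t(B)$ on $X^\flat$. So equality holds, and these forms are generically injective on $TX^\flat$.

(b) By (a), $\omega$ has rank $t(B)$ and kernel $\mathcal F$ on each component $F^\circ$ of a fibre of $X^\circ$. Let $\Omega$ be the wedge product of $t(B)$ of the $\omega_a$ which are independent on $\operatorname{Lie}B$. An invariant $1$-form $\eta$ of $B$ kills $\mathcal F|_{F^\circ}$ if and only if $\eta\wedge\Omega$ vanishes on $F^\circ$.

This form has logarithmic poles at infinity, so it vanishes if and only if its cohomology class does [11, §3.2]. Over a dense open subset of $X^\flat$, the $F^\circ$ form a topologically locally trivial family with connected base. The condition is therefore independent of $F^\circ$. Hence the span of the $\mathcal F_x$ for $x\in F^\circ$ is independent of $F^\circ$, and equals their span for $x\in X^\circ$.

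(c) The equality $r=t$ follows from (a). A relation between the $q_a$ would give a non-trivial character $G\to\mathbf G_m$. By (2.1), its logarithmic differential is a combination of the $\omega_a$. So its kernel would contain $B$.

(d) Give $M$ the smooth metric with Green function $\sum_a\log(e^{\lambda_a}+e^{-\lambda_a})$. On $G$, its curvature is $\sum c_a\,i\omega_a\wedge\overline\omega_a$, with positive functions $c_a$. Thus $M$ is nef, and $M^k\cdot\overline X>0$ when $r=k$. Then $mM-H$ is effective on $\overline X$ for some $m$, which gives the inequality. ∎

Choose a resolution $Y\to\overline X$, and let $Y^\circ$ be the preimage of $X$. We arrange that $Y\setminus Y^\circ$ is a simple normal crossings divisor, with components $E_i$. We also arrange that every $E_I=\bigcap_{i\in I}E_i$ is irreducible or empty. Only sets $I$ with $E_I\neq\emptyset$ will be considered.

Let $w_i\in\mathbf Z^t\setminus\{0\}$ be the vector of orders along $E_i$ of the tautological sections of the $L_a$. On $Y$,
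$$M=\sum_i\|w_i\|_1E_i,\qquad L_\chi\simeq\sum_i\langle\chi,w_i\rangle E_i. \tag{3.1}$$
The $w_i$, $i\in I$, lie in a common closed orthant, because the zero and infinity sections are disjoint. Let $C_I$ be the closed cone that they span. Near a point lying on exactly the $E_i=\{z_i=0\}$, $i\in I$, one has
$$\lambda=-\sum_{i\in I}\log|z_i|\cdot w_i+O(1). \tag{3.2}$$
In particular, $\lambda(X(\mathbf C))$ stays at bounded distance from a finite union of cones of dimension at most $k$.

## 4. Sections with poles of high order

In this section we suppose that $B_X=G$ and $t>0$. Then $k>r=t$.

Let $f$ be a non-zero section of $nH$ on $Y^\circ$, with $n\ge1$. In local coordinates along $E_I$, expand $f=\sum_{\alpha\in\mathbf Z^I}f_\alpha z^\alpha$. Let $P_I(f)$ be its Newton polyhedron, the convex hull of $\{\alpha:f_\alpha\ne0\}+\mathbf R_+^I$. It does not depend on the coordinates, and it is the projection of $P_J(f)$ when $I\subset J$. If $\alpha$ is a vertex, $f_\alpha$ is a well-defined non-zero rational section of $nH-\sum_{i\in I}\alpha_iE_i$ on $E_I$. (This formalism is used in [6].)

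For $u\in\mathbf R_+^I$, put $p(u)=\sum u_iw_i$, and write $|\cdot|$ for the Euclidean norm. Let $\rho(f)$ be the least real number $\rho\ge0$ such that
$$-\langle\alpha,u\rangle\le\rho\,|p(u)|\qquad\text{for all } I,\ \alpha\in P_I(f),\ u\in\mathbf R_+^I. \tag{4.1}$$
By (3.1), $f$ is a section of $nH+\lceil\rho(f)\rceil M$. Conversely, a section of $nH+mM$, $m\ge0$, has $\rho(f)\le m\sqrt t$.

Fix integrable adelic metrics on the $\mathcal O(E_i)$. For $D=\sum d_iE_i$, put $|D|=\sum|d_i|$. Let $\|\cdot\|_{D,v}$ be the supremum norm on sections of $nH+D$, over $Y$ or over a stratum, and put $\|\cdot\|_D=\prod_v\|\cdot\|_{D,v}^{n_v}$.

**Lemma 4.1.** *There are constants $c_v\ge0$, almost all zero, with the following property. Let $f$ be a non-zero section of $nH+D$, and $\alpha$ a vertex of $P_I(f)$. Let $D'=\sum d_i'E_i$ satisfy $d'_i=-\alpha_i$ for $i\in I$. If $f_\alpha$ is a regular section of $nH+D'$ on $E_I$, then*
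$$\log\|f_\alpha\|_{D',v}\le\log\|f\|_{D,v}+c_v(n+|D|+|D'|).$$
*The case $I=\emptyset$, $f_\alpha=f$ is included.*

*Proof.* Cover $Y$ by finitely many affine charts which trivialize $H$, and which have étale coordinates including equations of the $E_i$ that they meet. By properness, each point $y\in Y(\overline K_v)$ is the centre of an open polydisc of a fixed radius $r_v$ in one of these charts. On these polydiscs, the coordinates and the logarithmic norms of the trivializations are uniformly bounded. For almost all $v$, a smooth model allows us to take $r_v=1$, with integral coordinates and trivializations of norm $1$.

Take $y\in E_I$. On its polydisc, $g=f\prod z_i^{d_i}$ is analytic. The local expression of $f_\alpha$ is a Taylor coefficient of $g$ in the variables $(z_i)_{i\in I}$, multiplied by $\prod_{l\notin I}z_l^{d'_l-d_l}$. It is analytic by hypothesis.

Cauchy's inequality, and the maximum principle for the negative exponents, bound its value at $y$ by $C_v^{|D|+|D'|}\sup|g|$. For almost all $v$ one may take $C_v=1$, since the supremum norm on the unit polydisc is multiplicative. ∎

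**Lemma 4.2.** *Let $\chi\in\mathbf R^t$ and $\rho_j\to\infty$. Suppose that $n_j/\rho_j\to0$ and $D_j/\rho_j\to\sum\langle\chi,w_i\rangle E_i$. Suppose that $n_jH+D_j$ has a non-zero section $g_j$ on $E_I$ with $\log\|g_j\|_{D_j}\le C\rho_j$. Let $A_I$ be the abelian subvariety generated by $\pi(E_I)-\pi(E_I)$. Then $q_\chi$ restricts to zero in $A_I^\vee(\overline{\mathbf Q})\otimes\mathbf R$.*

*Proof.* We may assume $d=\dim E_I\ge1$. Let $N$ be a very ample bundle on $E_I$ with a nef adelic metric. Write $\mathcal O(c)$ for the trivial bundle with constant metrics and height $c$.

For $\xi\in\mathbf Z^t$, the height of $H+L_\xi$ is bounded below. So $H+L_\xi+\mathcal O(c_\xi)$ is nef for some $c_\xi$. Put $D=\sum\langle\chi,w_i\rangle E_i$, with the chosen metrics. The sections $g_j$ give, in the limit, the following inequality on $E_I$:
$$(D+\mathcal O(C))\cdot(H+L_\xi+\mathcal O(c_\xi))\cdot N^{d-1}\ge0 .$$
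The classes $D$ and $L_\xi$ are numerically trivial. Hence $c_\xi$ contributes nothing, and neither does $\mathcal O(C)\cdot L_\xi$. The linear form $\xi\mapsto D\cdot L_\xi\cdot N^{d-1}$ is thus bounded below on $\mathbf Z^t$, so it is zero.

Since $L_\xi$ has no curvature, this number does not depend on the metrics of the other factors. By (3.1), it equals $L_\chi\cdot L_\xi$ computed on a smooth curve $\Gamma$ cut out by $d-1$ sections of $N$. By linearity, $L_\chi^2=0$ on $\Gamma$.

By the theorem of Faltings and Hriljac [12], $-L_\chi^2$ is a positive multiple of the Néron–Tate height of $L_\chi|_\Gamma$. So $L_\chi|_\Gamma=0$ in $\operatorname{Pic}^0(\Gamma)\otimes\mathbf R$. By the Lefschetz theorem, $\Gamma$ generates $A_I$. Hence $A_I^\vee\to\operatorname{Pic}^0(\Gamma)$ has finite kernel, and the lemma follows. ∎

**Proposition 4.3.** *For every $C$ there is $C'$ with the following property. If $f$ is a non-zero section of $nH+D$, with $n\ge1$, $|D|\le C\rho(f)$ and $\log\|f\|_D\le C\rho(f)$, then $\rho(f)\le C'n$.*

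*Proof.* Otherwise there are such sections $f_j$ with $n_j=o(\rho_j)$, where $\rho_j=\rho(f_j)$.

*Step 1: a direction of maximal growth.* By compactness, equality holds in (4.1) for some $I$, some $\alpha_j$, and some $u_j$ with positive coordinates and $|p(u_j)|=1$. After passing to a subsequence, $I$ is fixed and $\chi_j=p(u_j)$ tends to a unit vector $\chi\in C_I$. The two sides of (4.1) have the same derivative at the interior point $u_j$. Hence $-\alpha_j/\rho_j=(\langle\chi_j,w_i\rangle)_{i\in I}$.

Put $\ell_i=\langle\chi,w_i\rangle$. Consider the sets $I$ with $\chi\in C_I$. Call such a set *marked* if there are $\alpha_j\in P_I(f_j)$ with $-\alpha_j/\rho_j\to(\ell_i)_{i\in I}$. Call it *essential* if $\chi=p(u)$ for some $u\in\mathbf R_{>0}^I$.

We have just found a marked set. Every $I$ with $\chi\in C_I$ contains an essential subset. By projection, an essential subset of a marked set is marked. So marked essential sets exist.

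*Step 2: if $I$ is marked and essential, then $q_\chi$ vanishes on $A_I$, and every $J\supset I$ is marked.* Write $\chi=p(u)$ with $u\in\mathbf R_{>0}^I$. Choose a vertex $\alpha_j$ of $P_I(f_j)$ minimizing $\langle\cdot,u\rangle$, and put $\beta_j=-\alpha_j/\rho_j$. As $I$ is marked, (4.1) gives $\langle\beta_j,u\rangle\to1$. For $i\in I$ and small $\tau$ of either sign, (4.1) also gives
$$\langle\beta_j,u\rangle+\tau\beta_{j,i}\le|\chi+\tau w_i|=1+\tau\ell_i+O(\tau^2).$$
Therefore $\beta_{j,i}\to\ell_i$.

Let $l\notin I$ be such that $E_l$ meets $E_I$. Let $\gamma_j\rho_j$ be the order of the pole of the coefficient $g_j=(f_j)_{\alpha_j}$ along $E_{I\cup\{l\}}$. Then $(\alpha_j,-\gamma_j\rho_j)\in P_{I\cup\{l\}}(f_j)$. So $\langle\beta_j,u\rangle+\tau\gamma_j\le|\chi+\tau w_l|$ for $\tau>0$, and $\limsup\gamma_j\le\ell_l$.

We can thus choose $D'_j=\sum d'_{j,i}E_i$, with $d'_{j,i}=-\alpha_{j,i}$ for $i\in I$, such that $D'_j/\rho_j\to\sum\ell_iE_i$ and $g_j$ is a regular section of $n_jH+D'_j$ on $E_I$. By Lemma 4.1, its logarithmic norm is at most a constant times $\rho_j$. Lemma 4.2 gives the first assertion.

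The limit class $\sum\ell_iE_i$ is numerically trivial. So the divisor of $g_j$ has degree $o(\rho_j)$ in a fixed projective embedding, and multiplicity $o(\rho_j)$ at every point. At a general point of $E_J$, the local expression of $g_j$ therefore contains a monomial of degree $o(\rho_j)$ in the variables $(z_l)_{l\in J\setminus I}$. The corresponding exponent of $f_j$ is $(-d'_{j,i}+o(\rho_j))_{i\in J}$. Hence $J$ is marked.

*Step 3: a contradiction by Stokes' formula.* Let $A_0$ be the largest abelian subvariety of $A$ on which $q_\chi$ vanishes. By Proposition 3.2(c), $A_0\ne A$. Let $\Phi$ be the union of the $E_I$ with $I$ marked and essential. By Step 2, the image of $\Phi$ in $A/A_0$ is finite.

Moreover, $\Phi$ is disjoint from the other essential strata. Indeed, suppose that $I$ is marked and essential, that $I'$ is essential, and that $E_I$ meets $E_{I'}$. Then $I\cup I'$ is marked, and so is $I'$.

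Choose an open neighbourhood $U$ of $\Phi(\mathbf C)$ whose closure misses the other essential strata. Take it so small that it maps into a disjoint union of balls of $(A/A_0)(\mathbf C)$. The compact set $\partial U$ meets no $E_I$ with $\chi\in C_I$. By (3.2), the distance from $\tau\chi$ to $\lambda(\partial U\cap Y^\circ)$ tends to infinity with $\tau$. Again by (3.2), $U$ contains points $y$ with $\lambda(y)=\tau\chi+O(1)$.

Fix such a point $y$, with $\tau$ large. Let $\beta\ge0$ be a smooth function on $\mathbf R^t$, positive at $\lambda(y)$ and supported in the unit ball around it. The map $\lambda$ is proper on $Y^\circ(\mathbf C)$. So the form
$$\Theta=\beta(\lambda)\bigwedge_{a=1}^t i\,\omega_a\wedge\overline\omega_a$$
has compact support in $U\cap Y^\circ$. It is closed, because $d\lambda=\operatorname{Re}\omega$.

Let $\kappa$ be a Kähler form on $Y$, and $\kappa_0$ the pullback of a Kähler form on $A/A_0$. The form $\kappa_0$ is exact on $U$, whence
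$$\int_U\Theta\wedge\kappa_0\wedge\kappa^{k-t-1}=0 .$$
The integrand is non-negative, so $\kappa_0$ vanishes on $\mathcal F$ near $y$. By analytic continuation, all the $\mathcal F_x$ lie in $\operatorname{Lie}\pi^{-1}(A_0)$. This contradicts $B_X=G$. ∎

## 5. Density

We first check that there is no local obstruction.

**Lemma 5.1.** *Suppose that $\omega$ has rank $t$ on $X$. Then, for every place $v$, the function $\|\lambda_v\|_1$ takes arbitrarily small values on $Y^\circ(\overline K_v)$.*

*Proof.* On the analytic space $Y_v^{\mathrm{an}}$, consider the positive measure
$$c_1(M_{1,0})\cdots c_1(M_{t,0})\,c_1(H)^{k-t}.$$
Its mass is an intersection number, which can be computed with the smooth forms used in Proposition 3.2(d). It is positive, since $\omega$ has rank $t$ and $\mathcal F_x$ injects into $\operatorname{Lie}A$.

The measure is unchanged when $M_{a,0}$ is replaced by $M_{a,\infty}$. The first of these metrized bundles is trivial on $\{\lambda_a<0\}$, and the second on $\{\lambda_a>0\}$. Curvature measures are local for the analytic topology (see [7, §2] for finite $v$). So the measure is supported on $\{\lambda_v=0\}$, and this set is non-empty. It remains to recall that classical points are dense in $Y_v^{\mathrm{an}}$. ∎

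**Proposition 5.2.** *If $B_X=G$, then $\mu(X)=0$.*

*Proof.* We may assume $t>0$. Suppose that $\mu(X)>2c>0$. Let $S$ be a finite set of places containing the archimedean ones, those where $c_v\neq0$ in Lemma 4.1, and those where the first identity of (3.1) is not an isometry. By Lemma 5.1 and (C), there is a point $y\in Y^\circ(\overline{\mathbf Q})$ whose conjugates at every $v\in S$ satisfy $\|\lambda_v\|_1<c/|S|$.

Let $\Lambda$ be an integer, which will tend to infinity. The essential minimum of $\Lambda M+H$ exceeds $2c\Lambda$. By (B), there are $n\ge1$ and a non-zero section $f$ of $nH+mM$, with $m=\Lambda n$, whose supremum norms satisfy
$$\sum_vn_v\log\|f\|_v\le-2cm .$$
Then $\rho(f)=o(m)$. Indeed, if $\rho(f)/m$ stayed away from $0$ along a subsequence, Proposition 4.3 would give $m=O(n)$.

Put $m'=\lceil\rho(f)\rceil$, so that $n+m'=o(m)$. Since $f$ is a section of $nH+m'M$, its order of vanishing at $y$ is $O(n+m')$. Fix algebraic local coordinates at $y$ and a trivialization of $H$. Let $\gamma$ be a non-zero Taylor coefficient of $f$ of this order.

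For $v\in S$, apply Cauchy's inequality on fixed polydiscs around the conjugates of $y$, on which $\|\lambda_v\|_1<c/|S|$. We obtain
$$\log|\sigma\gamma|_v\le\log\|f\|_v+\frac{cm}{|S|}+O(n+m').$$
For $v\notin S$, Lemma 4.1 with $I=\emptyset$ shows that the norm of $f$ as a section of $nH+m'M$ is at most $\|f\|_v$. Cauchy's inequality then gives
$$\log|\sigma\gamma|_v\le\log\|f\|_v+c'_v(n+m').$$
The constants $c'_v$ do not depend on $f$, and almost all of them are zero. The product formula yields $0\le-2cm+cm+o(m)$, which is absurd. ∎

**Theorem 5.3.** *For every subvariety $X$ of a semi-abelian variety, $\mu(X)=0$ if and only if $\mu(X^\flat)=0$.*

*Proof.* Necessity follows from (2.1). Conversely, let $U\subset X$ be a dense open subset, and let $\varepsilon>0$. Put $B=B_X$ and let $\varphi:G\to G/B$ be the projection. There is a point $y\in\varphi(U)$ with $h(y)<\varepsilon$ to which Proposition 3.2(b) applies. Let $F$ be a component of the fibre of $X$ over $y$ which meets $U$. Then $B_F=B$.

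By Proposition 3.2(c), applied to a translate of $F$, the group $B$ satisfies the hypothesis of Lemma 2.1. Choose $g_0\in G(\overline{\mathbf Q})$ above $y$, and a linear section $s$ of $\varphi_*$. The family $\lambda(g_0)-s(\lambda(y))$ takes its values in $\ker\varphi_*$, the space of cocharacters of $B$. By Lemma 2.1, we can approximate it by $\lambda(b)$ with $b\in B(\overline{\mathbf Q})$. Then $g=g_0-b$ lies above $y$, and $h(g)=O(\varepsilon)$.

Proposition 5.2, applied to $F-g\subset B$, gives $x\in F\cap U$ with $h(x-g)<\varepsilon$. Hence $h(x)=O(\varepsilon)$, with a constant depending only on $\varphi$. ∎

**Theorem 5.4.** *For a subvariety $X$ of a semi-abelian variety $G$, the following conditions are equivalent.*

*(i) $X(\overline{\mathbf Q})$ is dense in $G(\overline{\mathbf Q})$ for the seminorm $h$.*

*(ii) The same holds for every non-empty open subset of $X$.*

*(iii) For every quotient $G'$ of $G$, the image $X'$ of $X$ satisfies $\dim X'\ge t(G')$, and the inequality is strict unless $G'$ is almost split.*

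*Proof.* Assume (iii). By Proposition 3.2(a), $\dim X^\flat\le t(G/B_X)$. So $G/B_X$ is almost split. Let $T'$ be its quotient by its maximal abelian subvariety. This is a torus of the same toric rank, and by (iii) every translate of $X^\flat$ dominates it.

The points above torsion points of $T'$ have relative height zero, and they are Zariski dense in such a translate. By Theorem 5.3, $\mu(X-g)=0$ for every $g\in G(\overline{\mathbf Q})$. This is (ii), which implies (i).

For the remaining implication we use the following remark. Let $X_1\subset G$ be a closed subset of dimension less than $t$, and let $g\in G(\overline{\mathbf Q})$. Translate $g$ by a point of $T(\mathbf Q)$ so that $\lambda(g)$ lies outside the cones attached to the components of $X_1$ by (3.2). This does not change $\delta(g)$. Take $K$ such that $g$ and $X_1$ are defined over it. The contribution of the chosen archimedean place then shows that
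$$\inf_{x\in X_1(\overline{\mathbf Q})}h(x-mg)\longrightarrow\infty\qquad(m\to\infty). \tag{5.1}$$

Assume (i). This condition passes to quotients, so (5.1) gives $\dim X'\ge t(G')$ for every $G'$. Suppose that equality holds for some $G'$ of positive toric rank, and rename this quotient $G$. The inequality for $X^\flat$ reads $r\ge t$. Hence $r=\dim X$ and $B_X=0$. By Proposition 3.2(d), $\hat h=O(1+h)$ outside a closed subset $X_1$ of dimension less than $t$.

Take $g$ as in (5.1), and $x_m\in X(\overline{\mathbf Q})$ with $h(x_m-mg)\le1$. For large $m$ we have $x_m\notin X_1$, so $\hat h(x_m)=O(m)$. By the Cauchy–Schwarz inequality, $\delta(x_m)=O(\sqrt m)$. But $\delta(x_m)=m\delta(g)+O(1)$. Thus $\delta(g)=0$. It follows that $\delta$ vanishes identically, and $G$ is almost split. ∎

**Remark 5.5.** The weak inequalities in (iii) resemble the rotundity condition of [15]. The last paragraph of the proof shows that the need for strict inequality comes from the Néron–Tate pairing.

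## 6. The Bogomolov property

An exponent $c$ denotes complex conjugation, for varieties as well as for points. Put $q=(q_1,\dots,q_t)\in(A^\vee)^t$.

**Definition 6.1.** The group $G$ is *non-real* if, for some embedding $\overline{\mathbf Q}\subset\mathbf C$, the Zariski closure of $\mathbf Z\cdot(q,q^c)$ has twice the dimension of that of $\mathbf Z\cdot q$.

This means that the neutral component of the first closure is a product $Q\times Q^c$. The condition holds if $\operatorname{Hom}(A,A^c)=0$, and if $G$ is almost split. It also holds if $A=A^c$ and the $2t$ points $q_a,q_a^c$ are independent over $\operatorname{End}(A^\vee)$.

The condition is preserved when $q$ is replaced by its image under a homomorphism, or by a preimage under a homomorphism with finite kernel. So it passes to powers and quotients of $G$. For a non-real group, we use in Section 3 an embedding given by Definition 6.1.

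The next lemma is a form of the usual box principle of transcendence theory. A sequence is *generic* if each proper closed subset contains only finitely many of its terms.

**Lemma 6.2.** *Let $V\subset\mathbf P^N$ have dimension $k$ and be defined over $K\subset\mathbf C$. Let $(x_j)$ be a generic sequence in $V$, of bounded height. Let $\nu$ be a weak limit of the probability measures $\nu_j$ on the Galois orbits of the $x_j$. Then $\nu$ gives no mass to the image of a holomorphic map defined on a polydisc of dimension $d<k$.*

*Proof.* It suffices to treat the image $R$ of a small closed polydisc. We may assume that the map lifts to a bounded map from a larger polydisc to $\mathbf C^{N+1}\setminus\{0\}$. Fix $\tau>0$.

There are at least $c_1m^k$ monomials of degree $m$ which are linearly independent on $V$. Their combinations with integer coefficients in $[0,e^m]$ number at least $\exp(c_1m^{k+1})$. The values of such a form on $R$ are determined, up to any fixed power of $e^{-m}$, by $O(m^d)$ Taylor coefficients, each known to $O(m)$ binary digits.

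Since $d<k$, taking a difference gives, for large $m$, a form $P$ with the following properties. It does not vanish on $V$, its coefficients are integers of size at most $e^m$, and $|P(x)|<e^{-\tau m}\max|x_i|^m$ on an open neighbourhood $U$ of $R$.

The product formula for $P(x_j)$ gives $\tau m\,\nu_j(U)\le c_2m$ for large $j$, with $c_2$ independent of $\tau$. So $\nu(R)\le c_2/\tau$, and $\tau$ is arbitrary. ∎

On $G\times G^c$, consider the forms $\Omega=\omega+\omega^c$. Their pullback by $x\mapsto(x,x^c)$ is $2\,d\lambda$.

**Lemma 6.3.** *Suppose that $B_X=0$, $k=\dim X\ge1$ and $\mu(X)=0$. Let $X^\circ$ be a smooth dense open subset of $X$. There is a germ $Z$ of complex submanifold of $X^\circ\times X^{\circ c}$, of dimension at least $k$, on which $\Omega$ vanishes. Its Zariski closure $W$ dominates $X$ and is stable under $(x,y)\mapsto(y^c,x^c)$.*

*Proof.* Take a generic sequence with $h(x_j)\to0$. By Proposition 3.2(d), it has bounded height for $M+H$. A limit measure $\nu$ on $\overline X(\mathbf C)$ is supported on $\{\lambda=0\}$. By Lemma 6.2, it gives no mass to proper algebraic subsets.

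The real analytic set $X^\circ(\mathbf C)\cap\{\lambda=0\}$ is a countable union of real analytic cubes, whose parametrizations extend holomorphically to polydiscs. One of these cubes, say $R$, has positive measure. So $R$ is Zariski dense in $X$, and $\dim_{\mathbf R}R\ge k$ by Lemma 6.2. Take for $Z$ a germ of the complexification of $\{(x,x^c):x\in R\}$. ∎

**Theorem 6.4.** *Let $G$ be non-real, and let $X\subset G$ satisfy $\dim X<t(X)$. Then $\mu(X)>0$.*

*Proof.* Suppose that $\mu(X)=0$. We have $t(X^\flat)=t(X)-t(B_X)$ and $\dim X^\flat\le\dim X-t(B_X)$. Replacing $X$ by $X^\flat$, we may therefore assume $B_X=0$. Then $k=\dim X\ge1$, because $t(X)>0$.

Let $s:G_X\to T_0$ be the largest quotient of $G_X$ which is a torus, and put $t_0=\dim T_0$. After choosing an origin on $X$, we regard $s$ as a map on $X$.

*The map $s:X\to T_0$ is dominant.* Let $X_0$ be its image. Consider the image of the map
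$$X^{m+1}\to T_0^m,\qquad (x_0,\dots,x_m)\mapsto\big(s(x_i-x_0)\big)_{1\le i\le m}.$$
By (2.1), the Weil height has essential minimum zero on it. By Zhang's theorem [23], it is a torsion translate of a subtorus. It contains a copy of $s(X-X)$ in each factor, so it is all of $T_0^m$. Thus $(m+1)\dim X_0\ge mt_0$ for every $m$, and $X_0=T_0$.

Choose $X^\circ$ on which $s$ is smooth, and take $Z$ and $W$ as in Lemma 6.3. By (2.1), the logarithmic differential of $(x,y)\mapsto s(x)s^c(y)$ consists of combinations of the $\Omega_a$. This map is therefore constant on $W$, and
$$\dim W\le2k-t_0. \tag{6.1}$$

Let $C$ be the subgroup generated by $W-W$, and $T_C$ its maximal torus.

*The rank of $\Omega$ on $\operatorname{Lie}C$ is at least $t(X)-t_0$.* The involution of Lemma 6.3 is a real structure on $C$. The real Lie group $C(\mathbf R)$ is compact modulo the neutral component of $T_C(\mathbf R)$. So $d\lambda$ has the same image on the Lie algebras of these two groups. Complexifying, we find that $\Omega$ has the same rank on $\operatorname{Lie}C$ and on $\operatorname{Lie}T_C$. This rank is $t-\operatorname{rk}\Xi$, where $\Xi$ is the group of $\chi\in\mathbf Z^t$ such that the character $(\chi,\chi)$ is trivial on $T_C$.

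Let $\chi\in\Xi$. Then $(q_\chi,q_\chi^c)$ is torsion on the image of $C$ in $A\times A^c$. Since $G$ is non-real, so is $(q_\chi,0)$. As $C$ projects onto $G_X$, the class $q_\chi$ is torsion on $\pi(G_X)$. In other words, a multiple of the restriction of $\chi$ to the maximal torus of $G_X$ comes from $T_0$. Hence $\operatorname{rk}\Xi\le t-t(X)+t_0$, as claimed.

By (A) and (6.1), $2k-t_0\ge k+t(X)-t_0$. So $k\ge t(X)$, contrary to the hypothesis. ∎

For curves, the passage to powers used by Bombieri and Zannier [5] makes the result uniform under translation.

**Corollary 6.5.** *Let $G$ be non-real, and let $X\subset G$ be a curve with $t(X)\ge2$. There are $\varepsilon>0$ and $d$ such that, for every $g\in G(\overline{\mathbf Q})$, at most $d$ points $x\in X(\overline{\mathbf Q})$ satisfy $h(x-g)<\varepsilon$.*

*Proof.* The image of $X^3\to G^2$, $(x_0,x_1,x_2)\mapsto(x_1-x_0,x_2-x_0)$, has dimension at most $3$. It generates $G_X^2$, whose toric rank is at least $4$.

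By Theorem 6.4, for some $\varepsilon>0$, the triples with $h(x_1-x_0)+h(x_2-x_0)<4\varepsilon$ are not Zariski dense. So they are zeros of a non-zero section of $N\boxtimes N\boxtimes N$, for some ample bundle $N$ on $\overline X$. Such a section cannot vanish on the cube of a set with more than $d=\deg N$ elements. ∎

## 7. Curves

Let $X\subset G$ be a curve which is not complete, and let $Y$ be the normalization of $\overline X$.

We begin with the case $t=1$. Let $D_0$ and $D_\infty$ be the pullbacks to $Y$ of the zero and infinity sections. They have the same degree $d>0$. Extend $\delta$ to the points of $Y$ as the Néron–Tate height for $L_1$, and to divisors by linearity.

**Proposition 7.1.** *Suppose that $t=1$.*

*(a) One has $\mu(X)\ge\max\big(\delta(D_0),-\delta(D_\infty)\big)/2d$.*

*(b) If $\delta\le0$ at every point of $D_0$, and $\delta\ge0$ at every point of $D_\infty$, then $\mu(X)=0$.*

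Assertion (b) is close to Rumely's theorem [20]. We deduce it from (B).

*Proof.* (a) By the proof of Lemma 5.1, the curvature of $M_{1,0}$ is supported on $\{\lambda_v=0\}$, where its Green function vanishes. On $D_0$, this bundle is isometric to $L_1$. Hence $M_{1,0}^2=\delta(D_0)$. By Zhang's inequality [24], the essential minimum of $M_{1,0}$ is at least $\delta(D_0)/2d$. The bundle $M_{1,\infty}$ is treated in the same way.

(b) Suppose that $\mu(X)>0$. By (B), some $nM$ has a non-zero section $f$ with $\sum n_v\log\|f\|_v<0$. View $f$ as a rational function. Since each $\lambda_v$ vanishes somewhere on $Y_v^{\mathrm{an}}$, the product formula shows that $f$ is not constant. By symmetry, we may assume that it has a pole on $D_0$.

Let $\rho>0$ be least such that $\operatorname{div}f+\rho D_0\ge0$ near $D_0$, and let $P$ be a point of $D_0$ where equality holds. The function $u_v=\log|f|_v-\rho\lambda_v$ is subharmonic on the open set $\{0<\lambda_v\le+\infty\}$. On its boundary, $u_v\le\log\|f\|_v$. The maximum principle (see [21] for finite $v$) gives the same bound at the conjugates of $P$. Therefore
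$$\rho\,\delta(P)=-\int u(P)\ge-\sum_vn_v\log\|f\|_v>0,$$
a contradiction. ∎

**Remark 7.2.** Let $A$ be an elliptic curve, and let $X$ be the graph of a section of $L_1$ with divisor $P-P'$. Then $\mu(X)=0$ if and only if $\delta(P)\le0\le\delta(P')$. If $L_1$ is not torsion, $\delta(P)-\delta(P')=L_1^2<0$, so the condition holds when $P'=-P$. It fails after translating $P$ and $P'$ by a point with large $\delta$, which does not change $G$.

For curves in higher toric rank, non-reality can be replaced by a condition on the boundary.

**Proposition 7.3.** *Let $G$ be arbitrary and $t(X)\ge2$. If the set of rays $\mathbf R_+w_i$ is not stable under $w\mapsto-w$, then $\mu(X)>0$.*

*Proof.* The residue of $\omega$ at $E_i$ is $-w_i$, so $B_X=0$. Suppose that $\mu(X)=0$, and take $Z$ and $W$ as in Lemma 6.3. If $W=X\times X^c$, then (A) gives $2\ge1+t(X)$, which is false. So $W$ is a curve dominating both factors, on which $\omega=-\omega^c$. Comparing residues at a point above $E_i$, we find that $-w_i$ is a positive multiple of some $w_l$. ∎

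We end by showing that Theorem 6.4 needs some hypothesis on $G$.

**Proposition 7.4.** *There is a curve $X$ in a semi-abelian variety, with $t(X)=2$, which contains infinitely many points of relative height zero.*

*Proof.* Consider the equation
$$y-y^{-1}=z+z^{-1}+1 .$$
Let $\mathcal E$ be the closure of this curve in the toric scheme over $\mathbf Z$ attached to its Newton polygon. It meets the boundary transversally, in four disjoint sections. The only decomposition of the polygon is as a sum of two diagonal segments. A corresponding factorization would have no constant term. So all the fibres of $\mathcal E$ are geometrically integral.

The generic fibre $E$ is a biquadratic cover of the line with coordinate $z+z^{-1}$, with four branch points. So it is smooth of genus $1$. Take as origin the point $o$ with $z=1$ and $y=(3+\sqrt{13})/2$, over $K=\mathbf Q(\sqrt{13})$. Let $P$ and $P'$ be the points $(z,y)=(0,\infty)$ and $(\infty,\infty)$. Let $s$ be the canonical section of $\mathcal O(P-P')$, and let $G_1$ be the extension defined by this bundle, rigidified by $s(o)$.

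Let $X$ be the image of $(z,s)$ in $\mathbf G_m\times G_1$. Its boundary vectors are $\pm(1,1)$ and $\pm(1,0)$, so $t(X)=2$.

Let $x=(z,y)$ be a point where $z$ is a root of unity. Then $y$ is a totally real unit. The bundle $\mathcal O(P-P')$ has degree zero on the irreducible fibres of $\mathcal E$, so this model induces the canonical metric at the finite places. Neither $x$ nor $o$ meets the boundary. Hence $\lambda_v(s(x))=0$ at these places.

At an archimedean place, the involution $\iota(z,y)=(z^{-1},y)$ exchanges $P$ and $P'$ and fixes $o$. So it changes the sign of $\lambda_v\circ s$. This function is also invariant under complex conjugation, since $K$ is totally real. Complex conjugation and $\iota$ agree on every conjugate of $x$, so the function vanishes there. Thus $h(z,s(x))=0$. ∎
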